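\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\spn}{\operatorname{span}}

\title{Near-Optimal Controller Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{For Arbitrary Energy Timed Automata}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study controllers that keep the energy of a timed automaton between two bounds forever. Their existence is undecidable, and the algorithms of Bacci et al.\ need automata that are segmented and, in the absence of uncertainty, flat. We remove both restrictions at the price of an arbitrarily small slack on the bounds. For any number of clocks, a run that respects the bounds for a computable number of steps yields an ultimately periodic infinite run that meets all timing constraints exactly and exceeds the bounds by at most~$\eps$. The resulting gap problem is in EXPSPACE, and is PSPACE-complete for each fixed number $n\ge2$ of clocks. The least storage capacity can be computed to any precision, together with a controller. We also show that the gap problem becomes undecidable as soon as one adds uncertainty, a second energy variable, or a target state.
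\end{abstract}

\section{Introduction}

An embedded controller often manages a store of some resource, such as a battery or an oil accumulator. It has to meet its deadlines without letting the store run empty or overflow, and the designer wants the store to be small. \emph{Energy timed automata}~\cite{BFLMS08} model this by adding to a timed automaton~\cite{AD94} one variable, the energy, which changes at a state-dependent rate and jumps on transitions. A safe controller is an infinite run whose energy stays in a given interval.

The existence of such a run is undecidable already with two clocks~\cite{Mar11}. Bacci, Bouyer, Fahrenberg, Larsen, Markey and Reynier~\cite{BBFLMR18} obtained algorithms by restricting the automata. These must be \emph{segmented}, that is, built from linear pieces that end by resetting all clocks. Unless the rates are uncertain they must also be \emph{flat}, that is, without nested loops. Optimal bounds are computed for a subclass of the flat automata. Neither restriction survives parallel composition, and the full model of the oil pump studied in~\cite{BBFLMR18} is not flat. That paper leaves the non-flat and non-segmented cases as future work.

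We solve the synthesis problem for \emph{all} energy timed automata, up to an arbitrarily small slack~$\eps$ on the energy bounds. Our main theorem gives an explicit horizon~$N$. If the bounds can be respected for $N$ transitions, then they can be respected forever, up to~$\eps$, by an ultimately periodic schedule with rational delays. This schedule is an exact run of the automaton: no guard is enlarged and no rate is perturbed. As a consequence we can approximate the least width of a safety interval, which is the quantity to be minimized in the case study of~\cite{BBFLMR18}. The results also hold when runs are required to let time diverge.

The obstacle is that clocks can store a real number for an unbounded time, during which its effect on the energy accumulates. Rounding the delays of a run to a grid, however fine, may thus cause an unbounded error. We round one binary digit at a time, and cancel the error by repeating or deleting cycles. This cancellation fails only if some cycle has weight zero under an intermediate rounding. Such a cycle can be iterated forever, so failure also gives a controller.

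The argument needs a single energy variable, no adversary, and an objective that any infinite run fulfils. We prove that each of these conditions is necessary: without it, even the problem with slack is undecidable. In particular uncertainty, which gives decidability for segmented automata~\cite{BBFLMR18}, destroys approximability for general ones.

Further undecidability results for interval constraints are in~\cite{Qua11}. With only a lower bound, algorithms exist for one clock~\cite{BFLMS08,BFLM10}, and four clocks give undecidability~\cite{BLM14}. The closest positive results with slack are those of Fr\"anzle et al.~\cite{FSSW22} and Scoones et al.~\cite{SSW25} on multi-priced timed automata. There the bounds apply only at the end of a finite run, whereas ours apply at every moment of an infinite one. Approximation has also been studied for weighted timed games. It is impossible in general~\cite{GO24}, and possible under restrictions on the cycles~\cite{BJM15} or on the duration~\cite{VO26}. For hybrid systems, Fr\"anzle~\cite{Fra99} recovers termination by adding noise to the dynamics, which we keep exact.

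Our proof uses several known ideas. Monotone changes of time go back to digitization~\cite{HMP92}, and averaging over integer runs to the corner-point abstraction~\cite{BBL08}. Rounding digit by digit comes from discrepancy theory~\cite{LSV86}. Our undecidability proofs use the encoding of counters that is standard for weighted timed games~\cite{BBM06}.

\section{Energy Timed Automata}\label{sec:eta}

\subsubsection{Definitions.}
We use the model of~\cite{BBFLMR18}. Clock constraints are \emph{closed}: they are conjunctions of comparisons $x\le c$ and $x\ge c$ with $c\in\mathbb Q_{\ge0}$.

\begin{definition}
An \emph{energy timed automaton} (ETA) $\A$ consists of a finite set of states with an initial state, a finite set of clocks, an invariant and a rate $r(s)\in\mathbb Q$ for each state~$s$, and a finite set of transitions. Each transition has a source, a target, a guard, a set of clocks to reset, and an update $u\in\mathbb Q$.
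\end{definition}

A \emph{run} starts in the initial state, with all clocks at zero and with energy~$w_0$, and alternates delays and transitions. A delay $d\ge0$ in state~$s$ adds $d$ to every clock and $d\cdot r(s)$ to the energy. The invariant of~$s$ must hold throughout. A transition requires its guard, resets its clocks and adds its update to the energy.

A run \emph{satisfies} an interval $E$ if its energy always lies in~$E$. It is \emph{infinite} if it has infinitely many transitions, and \emph{divergent} if moreover its delays have infinite sum. It is \emph{ultimately periodic} if its sequence of delays and transitions is. For $E=[L;U]$ we write $|E|=U-L$ and $E^\eps=[L-\eps;U+\eps]$.

The input of the \emph{gap problem} consists of $\A$, an interval~$E$, an initial energy $w_0\in E$ and a slack $\eps>0$, all rational and written in binary. The answer must be yes if some infinite run satisfies~$E$, and no if no infinite run satisfies~$E^\eps$. In the remaining case both answers are allowed.

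The \emph{amplitude} of a run is the supremum of its energy minus the infimum. The \emph{capacity} $\operatorname{cap}(\A)\in[0;\infty]$ is the infimum of the amplitudes of the infinite runs. It does not depend on~$w_0$.

\begin{theorem}\label{thm:horizon}
From an input of size $m$ with $n$ clocks one can compute an integer~$N$, with $\log N\le(8n+8)^{2n+2}\cdot m^{O(1)}$, such that the following holds. If some run with $N$ transitions satisfies~$E$, then some ultimately periodic infinite run with rational delays satisfies~$E^\eps$.

If some divergent run satisfies~$E$, then the ultimately periodic run can be chosen divergent.
\end{theorem}

\begin{theorem}\label{thm:gap}
The gap problem is in \textup{EXPSPACE}. It is \textup{PSPACE}-complete for each fixed number $n\ge2$ of clocks. Whenever the algorithm answers yes, an ultimately periodic run satisfying $E^\eps$ can be computed.
\end{theorem}

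\begin{theorem}\label{thm:cap}
It is decidable whether $\operatorname{cap}(\A)$ is finite. If it is, then for every rational $\eps>0$ one can compute an ultimately periodic infinite run of amplitude at most $\operatorname{cap}(\A)+\eps$.
\end{theorem}

Theorems~\ref{thm:gap} and~\ref{thm:cap} also hold with ``divergent'' in place of ``infinite'', and we prove both versions together. If the lower bound must not be relaxed, one can start with energy $w_0+\eps$. The run obtained then satisfies $[L;U+2\eps]$.

By rescaling time and then energy, we assume that the clock constants, rates and updates are integers. This increases the input size polynomially. We also assume $w_0=0$ and $\eps\le1$.

\subsubsection{Order systems.}
We first rewrite an ETA so that timing constraints only compare stored values.

\begin{definition}
An \emph{order system} has a finite set $Q$ of control states, $k\ge1$ registers ranging over $[0;1]$, and a finite set of \emph{rules} $(q,\varphi,c,q')$, some of which are \emph{marked}. Here $\varphi$ is a conjunction of non-strict inequalities, each between two of $x_1,\dots,x_k,x'_1,\dots,x'_k,0,1$, and $c$ is an affine function of $(x,x')$ with integer coefficients.
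\end{definition}

A \emph{configuration} is a pair $(q,x)\in Q\times[0;1]^k$. A \emph{step} goes from $(q,x)$ to $(q',x')$ by a rule whose constraint $\varphi(x,x')$ holds. Its \emph{weight} is $c(x,x')$, and its \emph{values} are the at most $2k$ entries of $x$ and~$x'$. We fix $B\ge1$ that bounds, for every rule, the sum of the absolute values of the linear coefficients of~$c$.

A \emph{path} $\rho$ is a finite sequence of consecutive steps. We write $c(\rho)$ for its total weight and $\#\rho$ for its number of marked steps. Its \emph{levels} are the weights of its prefixes, including the empty one, and $\spn\rho$ is the least interval containing them. A \emph{cycle} is a path whose first and last configurations are equal. A \emph{lasso} is a path followed by a cycle that has weight zero and contains a marked step.

A \emph{warp} of $\rho$ is a non-decreasing map~$f$, defined on $0$, $1$ and the values of~$\rho$, with $f(0)=0$ and $f(1)=1$. Applying $f$ to all values gives a path $f\rho$ that uses the same rules. We only consider order systems with the following property:
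\begin{description}
\item[(Z)] if a cycle $C$ has no marked step, then $c(fC)=c(C)$ for every warp~$f$.
\end{description}

Let $\A$ have $n$ clocks and largest clock constant~$\kappa$. Cut time into \emph{slots} of length one. We use $k=n+1$ registers. Register $p$ is the current position in the slot. For each clock~$y$, register $p_y$ is the position at which $y$ was last reset, within the slot of that reset. The control state holds the state of~$\A$, a flag, and for each clock the number $n_y$ of slot boundaries crossed since its last reset, capped at $\kappa+2$.

The value of $y$ is $n_y+p-p_y$ if $n_y<\kappa+2$, and exceeds $\kappa$ otherwise. For given~$n_y$, comparisons with an integer $i\le\kappa$ therefore become order constraints:
\[
\begin{array}{c|ccccc}
 & n_y<i-1 & n_y=i-1 & n_y=i & n_y=i+1 & n_y>i+1\\\hline
y\le i\ & \text{true} & \text{true} & \ p\le p_y\ & \ p\le0\wedge1\le p_y\ & \text{false}\\
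y\ge i\ & \text{false} & \ 1\le p\wedge p_y\le0\ & p_y\le p & \text{true} & \text{true}
\end{array}
\]
There are three kinds of rules. Each checks the invariants in its source and target, and copies the registers that it does not mention.
\begin{itemize}
\item A \emph{delay} requires $p\le p'$ and has weight $r(s)(p'-p)$.
\item A \emph{tick} requires $p=1$ and $p'=0$, increments every~$n_y$, lowers the flag, and has weight zero.
\item A \emph{transition} checks its guard, sets $p'_y=p$ and $n_y=0$ for the clocks that it resets, raises the flag, and has its update as weight.
\end{itemize}
In the initial configuration all registers and counters are zero and the flag is lowered. Paths from it describe exactly the finite runs of~$\A$ and their prefixes. Energy is monotone during a delay, so the run satisfies $E$ if and only if the span of the path lies in~$E$. Both $\log|Q|$ and $\log B$ are polynomial in the input size.

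To study infinite runs we mark the transitions. To study divergent runs we mark instead the ticks taken while the flag is raised. An infinite (respectively, divergent) run then gives paths with arbitrarily many marked steps. Conversely, a lasso gives an ultimately periodic infinite (respectively, divergent) run. For the second marking, note that a cycle contains a marked step if and only if it contains both a tick and a transition.

Both markings satisfy~(Z). A cycle without transitions stays in one state~$s$, and its weight is $r(s)$ times its number of ticks. In a cycle without ticks, $p$ never decreases and so is constant, and the weight is the sum of the updates. Neither quantity is changed by a warp.

\subsubsection{Replacing paths.}
We will modify a path many times. To keep errors from adding up, and to keep the path long, each modification is random and is unbiased in weight.

\begin{definition}\label{def:red}
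Let $\eta>0$. A path $\rho$ is \emph{$\eta$-reducible to} a set $\C$ of paths if one of the following holds.
\begin{enumerate}
\item Some lasso starts in the first configuration of $\rho$ and has its span in $(\spn\rho)^\eta$.
\item There is a random path $\rho'$ with finitely many outcomes, all in~$\C$, such that
\[
\Ex\,c(\rho')=c(\rho)\qquad\text{and}\qquad \Ex\,\#\rho'\ge\#\rho .
\]
Every outcome has the same first and last configurations as~$\rho$, and satisfies $\spn\rho'\subseteq(\spn\rho)^\eta$ and $|c(\rho')-c(\rho)|\le\eta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:couple}
Let $Y_1,\dots,Y_n$ be random objects with finitely many outcomes. Let $e_i$ be a real function of $Y_i$ with $\Ex\,e_i=0$ and $|e_i|\le\eta$. The $Y_i$ can be coupled so that all sums $\Sigma_i=e_1+\dots+e_i$ always lie in $[-2\eta;2\eta]$.
\end{lemma}
\begin{proof}
We show by induction that any two values of $\Sigma_i$ differ by at most~$2\eta$. This suffices, since $\Ex\,\Sigma_i=0$. Realize $(Y_1,\dots,Y_i)$ and $Y_{i+1}$ as step functions on $[0;1]$ with Lebesgue measure. Arrange the outcomes so that $\Sigma_i$ is non-decreasing and $e_{i+1}$ is non-increasing. Between any two points, $\Sigma_i$ and $e_{i+1}$ change in opposite directions, each by at most~$2\eta$. So their sum changes by at most~$2\eta$.\qed
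\end{proof}

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $\rho$ is $\eta$-reducible, and each outcome (if there are any) is $\eta'$-reducible to~$\C$, then $\rho$ is $(\eta+\eta')$-reducible to~$\C$.
\item If $\rho=\rho_1\cdots\rho_n$ and each $\rho_i$ is $\eta$-reducible to~$\C_i$, then $\rho$ is $3\eta$-reducible to $\C_1\cdots\C_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, a lasso for $\rho$ or for an outcome is a lasso for~$\rho$. If there is none, make the two random choices one after the other.

For the second, let $\rho_{i+1}$ be the first factor that is reducible by a lasso, and let $i=n$ if there is none. Couple $\rho'_1,\dots,\rho'_i$ by Lemma~\ref{lem:couple}, applied to the errors $c(\rho'_j)-c(\rho_j)$. Each new factor then starts at a level within $2\eta$ of the level at which the old one started. So all levels lie in $(\spn\rho)^{3\eta}$. If $i=n$, linearity of expectation gives the second case of Definition~\ref{def:red}. Otherwise take any outcome and append the lasso.\qed
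\end{proof}

\subsubsection{Shifting one value.}
The next lemma is the core of the proof. It moves one value, however long that value is in use.

\begin{example}
Suppose that a loop adds a tiny stored value $\theta>0$ to the energy, and that a run repeats it until the energy has grown by~$1$. If we replace $\theta$ by~$2\theta$, the run gains~$2$, and we can repair it by deleting half of the iterations. If we replace $\theta$ by~$0$, no repair is possible. But the loop then has weight zero, and we have found a lasso.
\end{example}

\begin{lemma}\label{lem:shift}
Let $\rho$ be a path that visits at most $V$ distinct configurations, with $|\spn\rho|\le H$ and $H\ge1$. Let $\delta>0$ and $[\theta-\delta;\theta+\delta]\subseteq[0;1]$. Assume that no value of $\rho$ other than $\theta$ lies strictly between $\theta-\delta$ and $\theta+\delta$, and that $\theta$ does not occur in the first or last configuration. For $\lambda\in[-1;1]$, let $f_\lambda$ be the warp that sends $\theta$ to $\theta+\lambda\delta$ and fixes all other values. If $0<\eta\le1$ and
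\[
8B\delta V^2H^2\le\eta^3,
\]
then $\rho$ is $11\eta$-reducible to the set of paths whose steps are images of steps of~$\rho$ under $f_1$ or~$f_{-1}$.
\end{lemma}

The proof is in Appendix~\ref{app:shift}. The length of $\rho$ plays no role in the statement.

\subsubsection{Rounding all values.}
Lemma~\ref{lem:shift} needs $V$ to be small compared with $\delta^{-1/2}$. So before shifting a value, we round much more coarsely the values that occur alongside it. Fewer values per step remain to be treated in that inner rounding, which allows an induction.

The \emph{depth} of a dyadic rational $\theta\in[0;1]$ is the least $\ell\ge0$ with $2^\ell\theta\in\mathbb Z$. Let $G_\ell$ be the set of values of depth at most~$\ell$. The \emph{neighbourhood} of a value $\theta$ of depth $\ell\ge1$ is the open interval with endpoints $\theta\pm2^{-\ell}$. A finite set $P$ of dyadic values is \emph{closed} if it contains $0$, $1$, and every value whose neighbourhood meets~$P$.

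A path $\rho'$ is a \emph{$P$-coarsening} of $\rho$ if each step of $\rho'$ arises from some step of~$\rho$ by a substitution of values that fixes~$P$, and sends every other value to itself or to a value of smaller depth. The substitution may depend on the step.

Fix $H\ge1$, and put
\[
a=8k,\qquad K=a^{2k+3}.
\]
Call an integer $t$ \emph{admissible} if $2^t\ge K^{2k}$ and $2^t\ge8BH^2|Q|^2$.

\begin{proposition}\label{prop:round}
Let $0\le j\le2k$, let $t$ be admissible, and let $P$ be closed with $|P|\le2^{t-j}$. Let $\rho$ be a path with dyadic values such that
\begin{itemize}
\item $|\spn\rho|\le H-2j-2$;
\item the values of its first and last configurations are in~$P$;
\item each step has at most $j$ distinct values outside~$P$.
\end{itemize}
Then $\rho$ is $K^j2^{-t}$-reducible to the set of its $P$-coarsenings with values in $P\cup G_{a^jt}$.
\end{proposition}

The proof is in Appendix~\ref{app:round}. We now derive the horizon. Add to $Q$ a sink state without outgoing rules. It is reachable from every other control state by an unmarked, unconstrained rule of weight zero. These rules lie on no cycle, so (Z) still holds, and they occur in no lasso.

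\begin{proposition}\label{prop:horizon}
Let $H=|E|+4k+3$, and let $t$ be the least admissible integer with $K^{2k}2^{-t}\le\eps/2$. Put
\[
D=2^{a^{2k}t},\qquad N=\bigl\lceil |Q|\,H\,(D+1)^{k+1}\bigr\rceil .
\]
If a path $\rho$ from the initial configuration has $\#\rho\ge N$ and $\spn\rho\subseteq E$, then some lasso from the initial configuration has its span in~$E^\eps$.
\end{proposition}
\begin{proof}
Rounding all values down to a dyadic grid is a warp. Since $\rho$ is finite, a fine enough grid keeps the span in~$E^{\eps/2}$. Make the path end with a step to the sink, with all registers zero. Apply Proposition~\ref{prop:round} with $j=2k$ and $P=\{0,1\}$.

If this gives a lasso, we are done. Otherwise some outcome has at least $N$ marked steps, has its span in~$E^\eps$, and has all its values in $\frac1D\mathbb Z$. Its levels then lie in $\frac1D\mathbb Z$ too. The number of possible pairs of a configuration and a level is at most $|Q|(D+1)^k\bigl((|E|+2)D+1\bigr)<N$. So two marked steps end in the same configuration at the same level. The prefix ending with the second one is a lasso.\qed
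\end{proof}

Once the sequence of rules of a lasso is fixed, the conditions on its values form a finite system of rational linear inequalities. This includes the condition that its span lies in~$E^\eps$. The values can therefore be chosen rational. Since $t$ is polynomial in the input size and $k=n+1$, the number $N$ obeys the stated bound. Applying Proposition~\ref{prop:horizon} to the two markings proves Theorem~\ref{thm:horizon}.

\subsubsection{Algorithm for arbitrary energy timed automata.}
It remains to test, approximately, whether the horizon can be reached. In the divergent version a path with $N$ marked steps can be arbitrarily long, so rounding down is not good enough.

We use a theorem of B\'ar\'any and Grinberg~\cite{BG81}. Let $W_1,\dots,W_D$ be subsets of the unit ball of an $N$-dimensional normed space, each with $0$ in its convex hull. Then there are $v_i\in W_i$ such that all sums $v_1+\dots+v_i$ have norm at most~$2N$.

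\begin{lemma}\label{lem:grid}
Let $R$ bound the absolute values of the rates of~$\A$. Let $\rho$ be a path from the initial configuration in which at most $N$ slots contain transitions. For every integer $D\ge1$, some warp with values in $\frac1D\mathbb Z$ changes each level of $\rho$ by at most $2R(N+1)(2N+1)/D$.
\end{lemma}
\begin{proof}
For a slot $\sigma$ that contains transitions, let $r_\sigma(\theta)$ be the rate in force at position~$\theta$, taken to be zero after the end of~$\rho$. For $1\le i\le D$, and for $\xi$ in the interior of $J_i=[\frac{i-1}D;\frac iD]$ and not a value of~$\rho$, put
\[
v_i(\xi)=\Bigl(\frac{r_\sigma(\xi)}D-\int_{J_i}r_\sigma\Bigr)_\sigma .
\]
For fixed $i$ these are finitely many vectors, of maximum norm at most $2R/D$, and their average over $\xi$ is zero. So we can choose $\xi_1,\dots,\xi_D$ such that all partial sums of the $v_i(\xi_i)$ have norm at most $2N\cdot2R/D$.

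Let $f(\theta)=|\{i:\xi_i<\theta\}|/D$. In $f\rho$, the delays of slot $\sigma$ up to the old position $\theta$ contribute $\sum_{\xi_i<\theta}r_\sigma(\xi_i)/D$. This differs from $\int_0^\theta r_\sigma$ by at most $(2N+1)\,2R/D$. A slot without transitions has a constant rate. It causes no error once completed, and an error of at most $R/D$ while in progress. Updates are unchanged.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:gap}]
The algorithm is as follows.
\begin{enumerate}
\item Compute the number $N$ of Proposition~\ref{prop:horizon} for the interval $E^{\eps/2}$ and the slack~$\eps/2$.
\item Choose $D\ge1$ least such that the error in Lemma~\ref{lem:grid} is at most~$\eps/2$.
\item Answer yes if and only if some path from the initial configuration has $N$ marked steps, values in $\frac1D\mathbb Z$, and span in~$E^{\eps/2}$.
\end{enumerate}
Suppose that an infinite (respectively, divergent) run satisfies~$E$. Cut its path after the $N$-th marked step. With either marking, at most $N$ slots contain transitions, so by Lemma~\ref{lem:grid} the answer is yes. Conversely, if the answer is yes, then a lasso with span in $E^\eps$ exists by Proposition~\ref{prop:horizon}. We can find one by enumerating sequences of rules and solving linear programs.

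The path in the third step can be guessed one step at a time, storing a configuration, a level and a counter. By Savitch's theorem this takes deterministic space polynomial in $\log N$ and the input size. This gives both upper bounds.

For hardness we reduce from reachability in automata with one counter confined to $[0;\gamma]$, which is PSPACE-complete~\cite{FJ15}. As in~\cite{HOW12}, the counter is the value of a clock $y$ when a clock $x$ is zero. To add~$d$, where $|d|\le\gamma$, reset $y$ when $y=2\gamma+1-d$, and then reset $x$ when $x=2\gamma+1$ and $y\le\gamma$. Each simulated transition adds~$1$ to the energy, and $E=[0;U]$, where $U$ is the number of configurations of the counter automaton. The target configuration leads to a loop of positive duration that leaves the energy unchanged. If the target is reachable, a divergent run satisfies~$E$. Otherwise no infinite run satisfies~$E^{1/2}$.\qed
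\end{proof}

\begin{proof}[of Theorem~\ref{thm:cap}]
By Proposition~\ref{prop:horizon}, the capacity is finite if and only if there is a lasso $\rho C$ from the initial configuration. For $0<\xi<1$, let $g_\xi$ be the warp that sends $\theta$ to $1$ if $\theta>\xi$, and to $0$ otherwise. Then $\theta=\int_0^1g_\xi(\theta)\,d\xi$, so $\int_0^1c(g_\xi C)\,d\xi=c(C)=0$.

A lasso therefore gives two paths $\rho_1C_1$ and $\rho_2C_2$ from the initial configuration, with values in $\{0,1\}$ and with $c(C_1)\le0\le c(C_2)$. Here $\rho_1$ and $\rho_2$ follow the same rules, and $C_1$ and $C_2$ are cycles that follow the same rules and contain a marked step. Conversely, a suitable convex combination of two such paths is a lasso. So we have to decide whether the finite graph of pairs of $\{0,1\}$-valued configurations has a reachable closed walk whose edge counts satisfy three linear inequalities. This is expressible in Presburger arithmetic, by Parikh's theorem.

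Assume now that the capacity is finite, and let $\delta=\eps/4$. Run the gap algorithm with slack $\delta$ on the intervals $[-i\delta;j\delta]$, for $i,j\in\mathbb N$, in order of increasing $i+j$. An infinite run of amplitude $A$ satisfies one of them with $(i+j)\delta\le A+2\delta$. So the first positive answer has $(i+j)\delta\le\operatorname{cap}(\A)+2\delta$. It gives a run of amplitude at most $(i+j+2)\delta\le\operatorname{cap}(\A)+\eps$.\qed
\end{proof}

\section{Uncertainties, Two Resources and Targets}\label{sec:ext}

We now show that three natural extensions of Theorem~\ref{thm:gap} fail. In each case the gap problem asks for the answer yes if the objective can be met within~$E$, and no if it cannot be met within~$E^\eps$.

\subsubsection{Adding uncertainty.}
As in~\cite{BBFLMR18}, every rate and every update comes with a positive rational \emph{imprecision}. Without segments, we let the controller choose one delay and one transition at a time, knowing all past energy levels. An adversary then picks the actual rate and update, each within its imprecision of the nominal one. The objective is a strategy whose outcomes are all infinite and satisfy the constraint. The slack applies to the constraint only, and the imprecisions are the same on both sides of the gap.

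\subsubsection{Adding a resource or a target.}
With \emph{two energy variables}, each variable has its own rates and updates, and the objective is an infinite run that keeps both in the interval. With a \emph{target state}, there is one variable, and the objective is a finite run that satisfies the constraint and ends in that state.

\begin{theorem}\label{thm:undec}
For automata with five clocks and $\eps=1/10$, the gap problem is undecidable in each of the following settings:
\begin{enumerate}
\item with uncertainty;
\item with two energy variables;
\item with a target state.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:undec}. All three reductions repeat a loop in order to amplify a tiny error in the simulation of a counter machine. In the setting of Theorem~\ref{thm:gap}, a controller could defeat such a test by giving the loop weight zero and staying there. An adversary can prevent this by choosing which tests take place. A second variable can limit the number of iterations. A target forces the controller to leave the loop.

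\section{Conclusion}

Flatness and segmentation are not needed for near-optimal synthesis. For every energy timed automaton with closed constraints, safety over a computable finite horizon implies safety forever, up to any prescribed slack, under a periodic schedule. The slack cannot be removed~\cite{Mar11}. It no longer helps in the presence of uncertainty, a second resource or a target.

Our horizon is doubly exponential in the number of clocks. We do not know whether this is necessary, or whether the gap problem is EXPSPACE-hard. It would also be useful to know how many clocks each part of Theorem~\ref{thm:undec} really needs.

\begin{thebibliography}{99}
\bibitem{AD94} R.~Alur and D.~L. Dill. A theory of timed automata. \emph{Theor. Comput. Sci.}, 126(2), 1994.
\bibitem{BBFLMR18} G.~Bacci, P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and P.-A. Reynier. Optimal and robust controller synthesis using energy timed automata with uncertainty. In \emph{FM}, 2018. arXiv:1805.00847.
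\bibitem{BG81} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.}, 41, 1981.
\bibitem{BBM06} P.~Bouyer, T.~Brihaye, and N.~Markey. Improved undecidability results on weighted timed automata. \emph{Inf. Process. Lett.}, 98(5), 2006.
\bibitem{BBL08} P.~Bouyer, E.~Brinksma, and K.~G. Larsen. Optimal infinite scheduling for multi-priced timed automata. \emph{Formal Methods Syst. Des.}, 32(1), 2008.
\bibitem{BFLM10} P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, and N.~Markey. Timed automata with observers under energy constraints. In \emph{HSCC}, 2010.
\bibitem{BFLMS08} P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and J.~Srba. Infinite runs in weighted timed automata with energy constraints. In \emph{FORMATS}, 2008.
\bibitem{BJM15} P.~Bouyer, S.~Jaziri, and N.~Markey. On the value problem in weighted timed games. In \emph{CONCUR}, 2015.
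\bibitem{BLM14} P.~Bouyer, K.~G. Larsen, and N.~Markey. Lower-bound-constrained runs in weighted timed automata. \emph{Perform. Eval.}, 73, 2014.
\bibitem{FJ15} J.~Fearnley and M.~Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. \emph{Inf. Comput.}, 243, 2015.
\bibitem{Fra99} M.~Fr\"anzle. Analysis of hybrid systems: An ounce of realism can save an infinity of states. In \emph{CSL}, 1999.
\bibitem{FSSW22} M.~Fr\"anzle, M.~Shirmohammadi, M.~Swaminathan, and J.~Worrell. Costs and rewards in priced timed automata. \emph{Inf. Comput.}, 282, 2022.
\bibitem{GO24} Q.~Guilmant and J.~Ouaknine. Inapproximability in weighted timed games. In \emph{CONCUR}, 2024.
\bibitem{HOW12} C.~Haase, J.~Ouaknine, and J.~Worrell. On the relationship between reachability problems in timed and counter automata. In \emph{RP}, 2012.
\bibitem{HMP92} T.~A. Henzinger, Z.~Manna, and A.~Pnueli. What good are digital clocks? In \emph{ICALP}, 1992.
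\bibitem{LSV86} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 7, 1986.
\bibitem{Mar11} N.~Markey. \emph{Verification of Embedded Systems: Algorithms and Complexity}. Habilitation thesis, ENS Cachan, 2011.
\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Qua11} K.~Quaas. On the interval-bound problem for weighted timed automata. In \emph{LATA}, 2011.
\bibitem{SSW25} A.~Scoones, M.~Shirmohammadi, and J.~Worrell. Reachability for multi-priced timed automata with positive and negative rates. In \emph{CSL}, 2025. arXiv:2407.18131.
\bibitem{VO26} I.~Vialard and J.~Ouaknine. Approximating the value of time-bounded weighted timed games. arXiv:2610.21487, 2026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

Put $\beta=B\delta$ and $M=2VH/\eta\ge2$. The hypothesis becomes
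\begin{equation}\label{eq:hyp}
2M^2\beta\le\eta .
\end{equation}
Weights are affine, so every factor $\pi$ of $\rho$ satisfies $c(f_\lambda\pi)=c(\pi)+\lambda b(\pi)$. Here $b$ is additive, and $|b|\le\beta$ on single steps. The warps $f_\lambda$ fix the first and last configurations of~$\rho$.

\subsubsection{Pieces and blocks.}
Cover $\spn\rho$ by at most $2H/\eta$ intervals of length~$\eta$, and assign each level to one interval containing it. The \emph{type} of a position in $\rho$ consists of its configuration and the interval of its level. There are at most $M$ types.

Write $\rho=\pi_1\cdots\pi_n\pi_{n+1}$ by repeatedly removing the shortest prefix with $|b|\ge\eta$. The last \emph{piece} $\pi_{n+1}$ is what remains, so all its prefixes have $|b|<\eta$. Every prefix of a piece has $|b|\le\eta+\beta\le2\eta$. Hence every factor of a piece has $|b|\le4\eta$.

Fix $i\le n$. Start at the first position of~$\pi_i$, and jump to the last position of $\pi_i$ that has the same type. Take one step, and repeat until the end of~$\pi_i$. No type is used for two jumps. So $\pi_i$ splits into at most $M$ possibly empty \emph{blocks} and fewer than $M$ \emph{single steps}. Each block $C$ is a cycle with $|c(C)|\le\eta$.

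Let $d$ be the sum of $b$ over the single steps of~$\pi_i$, so that $|d|\le M\beta$. Since $|b(\pi_i)|\ge\eta$, some block $C^*$ of $\pi_i$ satisfies, by~\eqref{eq:hyp},
\[
|b(C^*)|\ge\frac{\eta-M\beta}M\ge2M\beta-\beta\ge M\beta\ge|d| .
\]
This block will also compensate for the single steps. Put $d(C^*)=d$, and $d(C)=0$ for the other blocks of~$\pi_i$. Then $|d(C)|\le|b(C)|$ for every block.

Call a block \emph{active} if $b(C)\ne0$. Each $C^*$ is active, and by~(Z) every active block contains a marked step. Call an active block \emph{critical} if $|c(C)|\le|b(C)|$.

\subsubsection{Compensating the error.}
Fix $\lambda\in[-1;1]$, and let $i\le n$ be such that $\pi_1,\dots,\pi_i$ contain no critical block. For an active block $C$ of these pieces, abbreviate $c(C),b(C),d(C)$ to $c,b,d$. Then $|d|\le|b|<|c|\le\eta$, so
\[
m_C(\lambda)=\frac{c-\lambda d}{c+\lambda b}
\]
is defined and positive. Let $Y_C$ be a random integer in $\{\lfloor m_C(\lambda)\rfloor,\lceil m_C(\lambda)\rceil\}$ with mean $m_C(\lambda)$, and put
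\[
e_C=Y_C\,(c+\lambda b)-(c-\lambda d)=\bigl(Y_C-m_C(\lambda)\bigr)(c+\lambda b).
\]
Then $\Ex\,e_C=0$ and $|e_C|\le2\eta$. By Lemma~\ref{lem:couple} we can couple the $Y_C$ so that the partial sums of the~$e_C$, in the order of the blocks, are at most $4\eta$ in absolute value.

Apply $f_\lambda$ to $\pi_1\cdots\pi_i$, and replace each active block $f_\lambda C$ by $Y_C$ copies of itself. This gives a path, because blocks are cycles. We compare its levels with the corresponding levels of~$\rho$.

An inactive block changes the error by zero, an active block by $e_C-\lambda d(C)$, and a single step by $\lambda$ times its value of~$b$. Within a complete piece, the terms $-\lambda d(C)$ cancel the contribution of the single steps. This gives the following bounds.
\begin{itemize}
\item At the end of a piece, the error is a partial sum of the~$e_C$. It is at most~$4\eta$.
\item At the ends of blocks and single steps, it is at most $4\eta+2M\beta\le5\eta$.
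\item Each copy of an active block is preceded by fewer than $m_C(\lambda)$ copies. Together they have weight at most $|c-\lambda d|\le2\eta$ in absolute value.
\item Inside one copy of any block, the warp adds an error of at most~$4\eta$.
\end{itemize}
So all levels of the new path lie in $(\spn\rho)^{11\eta}$.

\subsubsection{If some block is critical.}
Let $\pi_{i+1}$ be the first piece with a critical block~$C$. Choose $\lambda\in[-1;1]$ with $c(C)+\lambda b(C)=0$. Apply the construction with this $\lambda$ to $\pi_1\cdots\pi_i$, and take any outcome. Continue along $f_\lambda\pi_{i+1}$ up to the end of~$f_\lambda C$. On this last part the error is at most $4\eta+2\eta$. The cycle $f_\lambda C$ has weight zero and contains a marked step. We have thus built a lasso with span in $(\spn\rho)^{11\eta}$.

\subsubsection{If no block is critical.}
Choose $\lambda\in\{-1,1\}$ uniformly at random. Apply the construction to $\pi_1\cdots\pi_n$ and append $f_\lambda\pi_{n+1}$. The resulting path $\rho'$ has the same first and last configurations as~$\rho$, and its steps have the required form. Along the last piece the error is at most~$5\eta$. The final error is
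\[
c(\rho')-c(\rho)=\sum_Ce_C+\lambda\,b(\pi_{n+1}),
\]
which has mean zero. Finally, since $db\ge-b^2$, the expected number of copies of an active block is
\[
\frac{m_C(1)+m_C(-1)}2=\frac{c^2+db}{c^2-b^2}\ge1 .
\]
All other steps are kept exactly once. Hence $\Ex\,\#\rho'\ge\#\rho$.\qed

\section{Proof of Proposition~\ref{prop:round}}\label{app:round}

We use two elementary observations.

First, neighbourhoods of distinct values of the same depth are disjoint. If a dyadic value $\theta$ lies in the neighbourhood of~$\theta'$, then either $\theta=\theta'$ or $\theta$ has greater depth than~$\theta'$. In both cases the neighbourhood of $\theta$ is contained in that of~$\theta'$. Hence:
\begin{itemize}
\item adding a value of $G_\ell$ to a closed set, and closing the result, adds at most $\ell$ values, all in~$G_\ell$;
\item if $P$ is closed and $\theta\notin P$ has depth~$\ell$, then $\theta$ is the only element of $P\cup G_\ell$ in its neighbourhood.
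\end{itemize}

Second, being a $P$-coarsening is transitive, and a $P'$-coarsening with $P'\supseteq P$ is a $P$-coarsening. Coarsening does not increase the number of values outside $P$ in a step. It also keeps all values in $P\cup G_\ell$ if they were there before.

We argue by induction on~$j$. For $j=0$, the path $\rho$ is its own replacement. Let $j\ge1$. We remove the values outside $P$ one depth at a time, starting with the greatest depth.

Fix $\ell>a^jt$ and put $t'=\lfloor\ell/a^j\rfloor$. Then $t'\ge t$, so $t'$ is admissible. Call a value \emph{odd} if it has depth exactly~$\ell$ and is not in~$P$.

\begin{lemma}\label{lem:pass}
Let $\sigma$ be a $P$-coarsening of $\rho$ with the same first and last configurations, with values in $P\cup G_\ell$, and with $|\spn\sigma|\le H-2j$. Assume that each step of $\sigma$ has at most $h$ odd values, where $1\le h\le j$. Then $\sigma$ is $36K^{j-1}2^{-t'}$-reducible to the set of its $P$-coarsenings with at most $h-1$ odd values in each step.
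\end{lemma}

\begin{proof}
A \emph{thread} is an odd value $\theta$ together with a maximal non-empty factor of $\sigma$ all of whose steps contain~$\theta$. The first and last configurations of this factor do not contain~$\theta$. Indeed, each of them either is an end of~$\sigma$, and has its values in~$P$, or belongs to an adjacent step without~$\theta$.

Threads are intervals of steps, and each step lies in at most $h$ of them. Colouring them greedily from left to right, we need at most $h$ colours to give different colours to threads that share a step. A step with $h$ odd values sees all $h$ colours. So the threads of the first colour are disjoint, and they cover all such steps. By Lemma~\ref{lem:calc}(2), it suffices to show that each of these threads is $12K^{j-1}2^{-t'}$-reducible to its $P$-coarsenings with at most $h-1$ odd values per step. The steps outside these threads are left unchanged.

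Let $\tau$ be such a thread, with value~$\theta$. Let $P'$ be the least closed set containing $P$, $\theta$, and the values of the first and last configurations of~$\tau$. Then $P'\subseteq P\cup G_\ell$ and $|P'|\le|P|+(2k+1)\ell$. Admissibility gives $t'+1\le2^{t'/2}$ and $2^{t'/2}\ge K^k\ge a^{5k}\ge(2k+1)4^ka^{2k}$. Therefore
\[
(2k+1)\ell\le(2k+1)a^{2k}(t'+1)\le2^{t'-2k},
\]
and so $|P'|\le2^{t'-(j-1)}$.

Every step of $\tau$ contains $\theta\in P'\setminus P$, and hence has at most $j-1$ values outside~$P'$. Moreover $|\spn\tau|\le H-2(j-1)-2$. Put $g=a^{j-1}t'$. By the induction hypothesis, $\tau$ is $K^{j-1}2^{-t'}$-reducible to its $P'$-coarsenings with values in $P'\cup G_g$.

Let $\tau'$ be an outcome. We check the hypotheses of Lemma~\ref{lem:shift} for $\tau'$ and~$\theta$, with $\delta=2^{-\ell}$ and $\eta=2^{-t'}$. We have $|\spn\tau'|\le H-2j+2\le H$. The ends of $\tau'$ are those of~$\tau$, so they do not contain~$\theta$. Its values lie in $P\cup G_\ell$, so no other value lies in the neighbourhood of~$\theta$. There are at most $2^{t'}+2^g+1\le4^g$ values, so we can take $V=|Q|\,4^{kg}$. Since $\ell\ge a^jt'=8kg$,
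\[
8B\delta V^2H^2\le8BH^2|Q|^2\cdot2^{-4kg}\le2^{t'}\cdot2^{-4t'}=\eta^3 .
\]
Thus $\tau'$ is $11\eta$-reducible to paths made of images of its steps under~$f_{\pm1}$. These warps fix~$P$ and send $\theta$ to a value of smaller depth. So the outcomes are $P$-coarsenings of~$\tau$ that do not contain~$\theta$.

Coarsening creates no new odd value, because all values outside $P$ have depth at most~$\ell$. Each step of an outcome thus has only odd values of the step of $\tau$ from which it arose, and has lost~$\theta$. It therefore has at most $h-1$ odd values. By Lemma~\ref{lem:calc}(1), the total error is at most $(K^{j-1}+11)2^{-t'}\le12K^{j-1}2^{-t'}$.\qed
\end{proof}

Apply Lemma~\ref{lem:pass} for $h=j,\dots,1$ at each depth~$\ell$, from the greatest depth in $\rho$ down to $a^jt+1$. Compose these finitely many reductions by Lemma~\ref{lem:calc}(1). The final outcomes are $P$-coarsenings of $\rho$ with values in $P\cup G_{a^jt}$.

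Each $t'\ge t$ arises from at most $a^j$ depths. So the errors sum to at most
\[
2k\cdot36K^{j-1}\cdot a^j\sum_{t'\ge t}2^{-t'}=18\,a^{j+1}K^{j-1}2^{-t}\le K^j2^{-t}\le1 .
\]
In particular every intermediate path has a span of length at most $|\spn\rho|+2\le H-2j$, as Lemma~\ref{lem:pass} requires.\qed

\section{Proof of Theorem~\ref{thm:undec}}\label{app:undec}

\subsubsection{Rounds.}
We use clocks $z,y_1,\dots,y_4$, and no invariants. A run is a sequence of \emph{rounds} of three time units. A round starts with $z=0$ and $y_i=1+\theta_i$, which represents four \emph{variables} $\theta_i\in[0;1]$. An initial transition at time~$2$ resets~$z$, so all variables start at~$1$.

A round has exactly eight transitions, in this order:
\begin{itemize}
\item a \emph{switch}, at any time with $z\le1$;
\item a transition at $z=1$;
\item four transitions, in any order, resetting each $y_i$ once, when $y_i=3$;
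\item a transition at $z=2$;
\item a transition at $z=3$, which resets~$z$.
\end{itemize}
The reset of $y_i$ occurs at $z=2-\theta_i$, so the round preserves~$\theta_i$. Rates and updates are zero unless stated otherwise.

Dropping the guard $y_i=3$ \emph{guesses} a new value of $\theta_i$ in $[0;1]$. Using rate $m$ from the reset of $y_i$ until the transition at $z=2$ adds $m\theta_i$ to the energy. An update on the last transition adds a constant. With one round per term, we can thus \emph{add} any affine form $F$ in the variables. Meanwhile the energy moves by at most the sum of the absolute values of the coefficients of~$F$, which will never exceed~$11$. A \emph{check} consists of three rounds that add $12$, $-24$ and~$12$.

\subsubsection{Simulating counters.}
Take a deterministic two-counter machine started with both counters at zero. Whether it halts is undecidable~\cite{Min67}. A counter with value $c$ is represented by a variable $\alpha=2^{-c}$. To simulate an instruction, the automaton chooses a branch, guesses a new value~$\alpha'$ if the counter changes, and \emph{claims} that $F=0$, where
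\[
F=2\alpha'-\alpha\ \text{ (increment)},\quad
F=\alpha'-2\alpha\ \text{ (decrement)},\quad
F=\alpha-1\ \text{ (zero)}.
\]
After the claim has been processed, $\alpha'$ takes over the role of~$\alpha$. The state records which variable has which role. Two variables represent the counters, one is a precision~$\omega$ used below, and one is spare. The halting state has no outgoing transitions. The \emph{honest} simulation follows the machine and makes all claims true.

\begin{lemma}\label{lem:faithful}
As long as the $n$-th claim satisfies $|F|\le8^{-n}$, for $n=1,2,\dots$, the simulation follows the computation of the machine.
\end{lemma}
\begin{proof}
Write $\alpha=2^{-c}(1+e)$, where $c$ is the true counter value. Before the $n$-th instruction we have $c\le n-1$. A correct increment changes $e$ by $2^cF$, and a correct decrement changes it by $2^{c-1}F$. So $|e|\le\sum_n2^{n-1}8^{-n}=1/6$ as long as the branches are correct. Taking the zero branch with $c\ge1$ would then give $|F|\ge5/12$. Decrementing with $c=0$ would give $|F|\ge2/3$. Both are excluded.\qed
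\end{proof}

\subsubsection{Uncertainty.}
Let $E=[-12.1;12.1]$. Give all rates and updates the imprecision $\mu=1/1100$. The total noise in a round is then at most $\nu=(3+8)\mu=1/100$ in absolute value, and the adversary can attain both extremes. In each round, use rate $\nu$ before the switch and rate $-\nu$ between the switch and $z=1$. This lets the controller add any \emph{correction} in $[-\nu;\nu]$.

A claim is processed by a check, a signal round, an answer round, and another check. The \emph{signal round} is an ordinary round whose last transition has imprecision $1+\mu$. The \emph{answer round} uses the rates $\pm(\frac12+\nu)$ in place of~$\pm\nu$, and at its switch the controller picks one of two answers.
\begin{itemize}
\item \emph{Continue} has final update $-\frac12$, so the correction ranges over $[-1-\nu;\nu]$. After the check, the next instruction is simulated.
\item \emph{Challenge} has final update $\frac12$, so the correction ranges over $[-\nu;1+\nu]$. After the check, the automaton adds $F$ again and again, forever.
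\end{itemize}

Suppose that the machine does not halt. The controller simulates it honestly, and in each round corrects the noise of the previous round. In an answer round it continues if that noise was non-negative, and challenges otherwise, so the required correction is available. Call \emph{ideal} the level obtained by ignoring noise and corrections. It stays in $[-12;12]$, also in a challenge, because $F=0$. The energy is within $3\nu$ of the ideal level, except in signal and answer rounds. There the ideal level is $0$, and the energy is in $[-3;3]$. So the controller wins within~$E$.

Suppose that the machine halts, and consider the constraint $E^{1/10}=[-12.2;12.2]$. Outside challenges, the adversary adds no noise except at the end of signal rounds. There it adds $1$ if the claim is true, and $-1$ if it is false.

A check can then be passed only if it is entered with $|w|\le0.2+2\nu=0.22$, and it is left with $|w|\le0.25$. After the signal~$1$, answering \emph{challenge} gives $w\ge1-0.25-2\nu=0.73$, and the next check fails. Symmetrically, answering \emph{continue} after the signal $-1$ fails. So the controller must continue after true claims and challenge after false ones.

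If all claims are true, the run reaches the halting state and cannot be extended. Otherwise it enters a challenge with $F\ne0$. If $F>0$, the adversary from then on adds the noise $\nu$ in every round, which is at least what the controller can remove. Each iteration raises the energy by at least~$F$, so the constraint is eventually violated. The case $F<0$ is symmetric. Hence the controller loses within~$E^{1/10}$.

\subsubsection{Two energy variables.}
Let $E=[-12;12]$ for both variables $w_1$ and~$w_2$. A check leaves the variable unchanged. It can be passed within $E$ from level~$0$, and within $E^{1/10}$ only from levels in $[-\frac1{10};\frac1{10}]$.

The procedure $\mathsf{test}(F)$ repeats, any number $m$ of times, ``add $F$ to $w_1$ and $\omega$ to~$w_2$''. It then adds $-1$ to~$w_2$ and checks both variables. Before each instruction, the automaton guesses~$\omega'$, runs $\mathsf{test}(10\omega'-\omega)$, and gives $\omega'$ the role of~$\omega$. Each claim is processed by $\mathsf{test}(F)$.

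If the machine does not halt, simulate it honestly, with $\omega=10^{-n}$ at the $n$-th instruction and $m=1/\omega$ in every test. This infinite run satisfies~$E$.

Conversely, consider an infinite run within~$E^{1/10}$. Every test is entered and left with both variables in $[-\frac1{10};\frac1{10}]$. If $\omega>0$, the test cannot loop forever, since $w_2$ grows. Passing it requires $|mF|\le\frac15$ and $m\omega\ge\frac45$, and hence $|F|\le\omega/4$. In particular $\frac3{40}\omega\le\omega'\le\frac18\omega$. By induction, $0<\omega\le8^{-n}$ at the $n$-th instruction. So the run leaves every test, and by Lemma~\ref{lem:faithful} it follows the machine forever. The machine therefore does not halt.

\subsubsection{A target state.}
Let $E=[-12;12]$, and let the halting state be the target. The procedure $\mathsf{pos}(F)$ adds $F$ any number $m$ of times, adds $-1$, and checks. Before each instruction, the automaton guesses~$\omega'$, runs $\mathsf{pos}(\omega-8\omega')$, and gives $\omega'$ the role of~$\omega$. Each claim is processed by $\mathsf{pos}(\omega+F)$ followed by $\mathsf{pos}(\omega-F)$.

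If the machine halts, simulate it honestly, with $\omega=16^{-n}$ at the $n$-th instruction. Every argument of $\mathsf{pos}$ is then the inverse of a positive integer, which we take as~$m$. The target is reached within~$E$.

Conversely, consider a run that reaches the target within~$E^{1/10}$. Passing $\mathsf{pos}(F)$ requires $mF\ge\frac45$, and hence $F>0$. So the $n$-th claim satisfies $|F|<\omega<8^{-n}$. By Lemma~\ref{lem:faithful}, the machine halts.

In each of the three settings, an algorithm for the gap problem would thus decide whether the machine halts.\qed

\end{document}
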